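\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{The Integral on Quantum Groups of Type $A$ at Roots of Unity}
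\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every value of the parameter $q$, which Hecke symmetries in characteristic zero define a quantum (super) group with a non-zero integral, and give a formula for the integral at roots of unity. The integral exists for all $q\neq-1$. For $q=-1$ it exists if and only if one antisymmetrizer vanishes, and this can fail.
\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a closed Hecke symmetry with parameter $q$ on a $d$-dimensional space $V$ over a field of characteristic zero, and let $H_R$ be the Hopf algebra of functions on the associated quantum group. Ph\`ung H\^o Hai \cite[Theorem 3.2]{H1} proved that $H_R$ has a non-zero integral. On monomials in the generators it is given by
\begin{equation}\label{hai}
\int Z_I^JT_{K'}^{L'}=\sum_{w\in\Ss_n}q^{-l(w)}\,(P_nC^{\ot n}R_{w^{-1}})^L_I\,(R_w)^J_K ,
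\end{equation}
where $C$ is the reflection operator and $P_n$ is a central element of the Hecke algebra. He assumed that $q$ is not a root of unity and that $\tr C=-[s-r]_q$, where $(r,s)$ is the birank of $R$. He removed the second assumption in \cite{H2}. The value $q=1$ is also covered, see \cite[Section 2]{H3}.

At the remaining roots of unity the coefficients of $P_n$ have poles and the Hecke algebras are not semisimple. The standard $GL_q(N)$ still has an integral, because its Steinberg module is injective \cite{A}. For general $R$, Skryabin \cite{Sk} has extended several results on the associated graded algebras to roots of unity, assuming that the summands of $V^{\ot n}$ have one-dimensional sources. He asks whether closed symmetries always have this property. We know of no earlier result on the integral for general $R$ at these values of $q$.

In this paper we settle the existence of the integral for all $q$, with no further hypothesis on $R$ (Theorem \ref{main}):
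\begin{quote}\it
$H_R$ has a non-zero integral if and only if $q\neq-1$ or $\sum_{w\in\Ss_{d+1}}R_w=0$.
\end{quote}
The exception at $q=-1$ occurs in every dimension $d\geq2$. Characteristic zero cannot be dropped, since the algebraic group $GL_2$ has no integral in positive characteristic \cite{Su}.

Section \ref{s1} contains the definitions. In Section \ref{s2} we reduce the construction of the integral to finding two morphisms $f$ and $g$. In Section \ref{s3} we show that, if $q$ has finite order at least $3$, the antisymmetrizers vanish in high degrees. In other words, every Nichols algebra of Hecke type with such a parameter is finite dimensional. This allows us to bypass Skryabin's question, which we do not answer. It also connects $R$ with tilting modules for a standard quantum group, and in Section \ref{s4} we use these to construct $f$ and $g$.

Two ideas in Section \ref{s4} are found in the work of Coulembier, Etingof and Ostrik \cite{CEO} on prime tensor ideals of tilting modules. They bound the degrees of antispherical Kazhdan--Lusztig polynomials, and they show that a prime tensor ideal is determined by its objects when the radical is nilpotent. Their classification is made under conditions on the root of unity, so we prove the versions needed here for all orders.

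Section \ref{s5} treats $q=-1$ and completes the proof of the theorem. In the last section we obtain the counterpart of \eqref{hai}. It is less explicit than \eqref{hai}: it involves one simple module of a Hecke algebra, which we characterize in general but identify by its partition only for $GL_q(N)$.

\section{Hecke symmetries and the oriented skein category}\label{s1}

Let $V$ be a vector space over a field $\Bbbk$ of characteristic zero, with basis $x_1,\dots,x_d$, $d\geq1$, and dual basis $\xi^1,\dots,\xi^d$. Let $\ev:V^*\ot V\to\Bbbk$ and $\coev:\Bbbk\to V\ot V^*$ be the usual maps. A \emph{Hecke symmetry} with parameter $q\neq0$ is an operator $R$ on $V\ot V$ such that $R_1R_2R_1=R_2R_1R_2$ and $(R-q)(R+1)=0$, and which is \emph{closed}. The last condition means that the half dual
\[
R^\flat=(\ev\ot\id\ot\id)(\id\ot R\ot\id)(\id\ot\id\ot\coev):V^*\ot V\to V\ot V^*
\]
is invertible. The algebra $H_R$ has generators $z^i_j,t^i_j$ and relations
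\[
R^{kl}_{ps}z^p_iz^s_j=z^k_pz^l_sR^{ps}_{ij},\qquad z^i_kt^k_j=t^i_kz^k_j=\delta^i_j .
\]
These say precisely that $R$, $\ev$ and $\coev$ commute with the coactions $\delta(x_i)=x_j\ot z^j_i$ and $\delta(\xi^l)=\xi^k\ot t^l_k$. It is known that $H_R$ is a Hopf algebra and that its comodules have a braiding equal to $R$ on $V\ot V$ \cite{Hay,Sch}.

A \emph{left integral} is a form $\phi\in H_R^*$ with $\psi*\phi=\psi(1)\phi$ for all $\psi\in H_R^*$, and right integrals are defined similarly. A left integral is unique up to a scalar \cite{Su}.

In \cite{H1} the space $V$ is a super space and signs are inserted in the relations. The signs change the product of $H_R$, but not its unit or its coalgebra structure, so we may ignore the grading. Further, $R$ is defined over a finitely generated field, and the existence of a non-zero integral is not affected by field extensions. \emph{Unless stated otherwise, we therefore assume that $\Bbbk=\CC$ and that $q$ is a root of unity of order $\ell\geq2$.}

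The Hecke algebra $\HH_n$ has generators $T_i$, satisfying $(T_i-q)(T_i+1)=0$, and basis $T_w$, $w\in\Ss_n$. It acts on $V^{\ot n}$ by $T_w\mapsto R_w$. Let $\Hb_n$ be its image, embedded in $\Hb_{n+1}$ by $a\mapsto a\ot\id$. Put
\[
y_n=\sum_{w\in\Ss_n}(-q)^{-l(w)}T_w ,
\]
and let $Y_n\in\Hb_n$ be the image of $y_n$. Since $y_n$ divides $y_{n+1}$, the vanishing of $Y_n$ implies that of $Y_{n+1}$.

Set $\ev'=\ev\circ(R^\flat)^{-1}:V\ot V^*\to\CC$. The reflection operator is $C^k_i=\ev'(x_i\ot\xi^k)$, and we write $\kappa=\tr C$. The partial trace
\[
h:\Hb_{n+1}\to\Hb_n,\qquad h(a)=(\id\ot\ev')(a\ot\id)(\id\ot\coev),
\]
is $\Hb_n$-bilinear, with $h(1)=\kappa$ and $h(R_n)=1$.

\begin{lem}\label{kappa}
If $Y_N\neq0$ and $Y_{N+1}=0$, then $\kappa=q^{-1}+\dots+q^{-N}$.
\end{lem}
\begin{proof}
We have $y_{N+1}=y_N\sum_{j=0}^N(-q)^{-j}T_NT_{N-1}\cdots T_{N-j+1}$, and $y_NT_i=-y_N$ for $i<N$. Hence $0=h(Y_{N+1})=(\kappa-q^{-1}-\dots-q^{-N})Y_N$.
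\end{proof}

The half dual of $R^{-1}$ is $q^{-1}(R^\flat-(q-1)\,\coev\circ\ev)$. It is invertible, because $R^{-1}$ belongs to the reverse braiding of the comodule category. Thus $1-(q-1)\kappa\neq0$, and we fix $\gamma$ with $\gamma^{-2}=1-(q-1)\kappa$.

Let $\OS$ be the oriented skein category with parameters $q^{1/2}-q^{-1/2}$ and $\gamma$. It is the ribbon category of framed oriented tangles modulo the HOMFLY relations, and its objects are words in $\uparrow$ and $\downarrow$. We use two theorems of Turaev, in the form given in \cite[Theorems 1.1, 1.2]{B}.

First, $\OS$ is generated by a crossing, a cup, a cap and an inverse to the half dual of the crossing. The relations are the braid, Hecke and zigzag relations, and one which prescribes the value of $\kappa$. Hence there is a monoidal functor $F$ from $\OS$ to vector spaces which sends $\uparrow,\downarrow$ to $V,V^*$ and the crossing to $q^{-1/2}R$.

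Second, each Hom space has a basis given by one reduced tangle for each matching of the end points. In particular $\End(\uparrow^n)=\HH_n$. Braiding and duality identify every non-zero Hom space with some $\HH_n$.

Let $\cA$ be the quotient of the additive Karoubi envelope of $\OS$ by the kernel of $F$. It is a Krull--Schmidt ribbon category. We regard its objects as direct summands of mixed tensor powers of $V$, and its morphisms as linear maps. The unit object is denoted by $\one$.

\section{The Integral on $H_R$}\label{s2}

The free algebra on the $z^i_j$ and $t^i_j$ is the direct sum of the spaces $\End(X)^*$, where $X$ runs over the words in $V$ and $V^*$. The defining ideal of $H_R$ is spanned by the relations which make $\id\ot w\ot\id$ a comodule map, for $w=R,\ev,\coev$. These maps and the inverse of $R^\flat$ generate $\cA$.

Consequently, a linear form $\phi$ on $H_R$ is the same as a family of linear operators $\phi_X=(\id\ot\phi)\delta$, $X\in\cA$, commuting with all morphisms of $\cA$. Convolution corresponds to composition, and $\phi_\one=\phi(1)$.

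A morphism of a Krull--Schmidt category is \emph{radical} if none of its components between indecomposable summands is an isomorphism.

\begin{lem}\label{red}
Suppose that $\cA$ contains an indecomposable object $P$ and non-zero morphisms $f:\one\to P$ and $g:P\to\one$ such that
\begin{equation}\label{socle}
uf=0,\quad gu'=0\qquad\text{for all radical }u:P\to X,\ u':X\to P .
\end{equation}
Write $X=P^{\oplus k}\oplus X'$, where $X'$ has no summand $P$. Let $\iota_j$ and $\pi_j$ be the inclusions and projections of the $k$ copies of $P$. Then
\begin{equation}\label{phi}
\phi_X=\sum_{j}\iota_jfg\,\pi_j
\end{equation}
defines a non-zero left and right integral on $H_R$.
\end{lem}
\begin{proof}
Let $\chi:\End(P)\to\CC$ be the quotient by the radical. Take $u:X\to Y$, let $\iota'_i,\pi'_i$ belong to $Y$, and put $c_{ij}=\chi(\pi'_iu\iota_j)$. The morphisms $u\iota_j-\sum_ic_{ij}\iota'_i$ and $\pi'_iu-\sum_jc_{ij}\pi_j$ are radical. By \eqref{socle},
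\[
u\phi_X=\sum_{i,j}c_{ij}\,\iota'_ifg\,\pi_j=\phi_Yu .
\]
So $\phi$ is a linear form on $H_R$. It is non-zero, since $\phi_P=fg$ has rank one. Every $\psi\in H_R^*$ commutes with the morphisms $\iota_jf$ and $g\pi_j$. Therefore $\psi_X\phi_X=\psi(1)\phi_X=\phi_X\psi_X$.
\end{proof}

\section{The vanishing of the antisymmetrizer}\label{s3}

The results of this section do not use the closedness of $R$. Let $S^\lambda$ be the Specht modules of Dipper and James, and $D^\mu$, for $\ell$-regular $\mu$, the simple modules. We need the following facts. General references are \cite{M} for (S1), \cite{JM} for (S2) and \cite{J} for (S3).
\begin{itemize}
\item[(S1)] In the Grothendieck group, $[\HH_n]=\sum_\lambda\dim S^\lambda\,[S^\lambda]$, and $[\Ind S^\mu]$ is the sum of the $[S^\lambda]$ with $\lambda$ obtained by adding a node to $\mu$. Induction is both left and right adjoint to restriction. The automorphism $T_i\mapsto q-1-T_i$ takes $[S^\lambda]$ to $[S^{\lambda'}]$.
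\item[(S2)] If the lengths of consecutive columns of $\mu$ differ by exactly $\ell-1$, then $S^\mu$ is simple. This is a case of Carter's criterion, applied to $\mu'$.
\item[(S3)] The $m$-th \emph{ladder} consists of the nodes $(i,j)$ with $i+(\ell-1)(j-1)=m$. Let $\mu^{\rm reg}$ be obtained by moving the nodes of $\mu$ to the highest places in their ladders. Then $D^{\mu^{\rm reg}}$ is a composition factor of $S^\mu$.
\end{itemize}

\begin{lem}\label{embed}
Let $e\in\HH_n$ be a primitive idempotent acting as $1$ on the sign module. If $Y_nx\neq0$ for some $x\in V^{\ot n}$, then $a\mapsto ax$ embeds $\HH_ne$ in $V^{\ot n}$ as a direct summand.
\end{lem}
\begin{proof}
The algebra $\HH_n$ is symmetric, so $\HH_ne$ is injective and has a simple socle. This socle is spanned by $y_n=y_ne$, which is not sent to zero.
\end{proof}

\begin{pro}\label{vanish}
Let $\ell\geq3$. For large $n$ the $\HH_n$-module $V^{\ot n}$ has no non-zero projective summand. In particular $Y_n=0$ for large $n$.
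\end{pro}
\begin{proof}
Let $\cS$ be the set of partitions $\lambda$ such that $\Hom(E,S^\lambda)\neq0$ for some projective summand $E$ of $V^{\ot|\lambda|}$. We must show that $\cS$ is finite. It has three properties.

(a) \emph{$\cS$ is closed under removing nodes.} Let $\lambda\vdash n$ and $E$ be as above, and let $\mu$ be obtained by removing a node from $\lambda$. By (S1), $\Hom(\Res E,S^\mu)=\Hom(E,\Ind S^\mu)\neq0$. The module $\Res E$ is a projective summand of $d$ copies of $V^{\ot n-1}$. Hence $\mu\in\cS$, by the Krull--Schmidt theorem.

(b) \emph{$\cS$ contains no large square.} For $\lambda$ and $E$ as above, (S1) gives
\[
\dim S^\lambda\leq\dim\Hom(E,\HH_n)=\dim E\leq d^n .
\]
By the hook formula, $\dim S^{(k^k)}\geq(k^2)!/(2k)^{k^2}>(k/6)^{k^2}$. Thus $(k^k)\notin\cS$ for $k\geq6d$.

(c) \emph{If $\mu\in\cS$ and $S^\mu$ is simple, then $\mu^{\rm reg}\in\cS$.} Indeed, by (S3) we have $S^\mu=D^{\mu^{\rm reg}}$, and this is a composition factor of $S^{\mu^{\rm reg}}$.

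Let $r\geq0$ be the largest integer such that $\cS$ contains all partitions with at most $r$ rows. Define $s$ in the same way, using columns. Both numbers exist by (b). If $\cS$ is infinite, then $r+s>0$ by (a).

We claim that $r\geq(\ell-1)s$. We may assume $s\geq1$. For $k\geq1$, let $\mu$ have columns of lengths $k+(\ell-1)(s-j)$, $1\leq j\leq s$. Then $\mu\in\cS$, and so $\mu^{\rm reg}\in\cS$ by (S2) and (c). Each of the $k$ ladders with
\[
(\ell-1)(s-1)<m\leq(\ell-1)(s-1)+k
\]
contains exactly $s$ nodes of $\mu$. If $\ell-1$ divides $m$, the highest $s$ places of the ladder lie in the rows $\ell-1,2(\ell-1),\dots,s(\ell-1)$. So row number $(\ell-1)s$ of $\mu^{\rm reg}$ has length at least $\lfloor k/(\ell-1)\rfloor$. As $k$ is arbitrary, the claim follows from (a).

Replacing $R$ by $q-1-R$ transposes $\cS$. Hence also $s\geq(\ell-1)r$. Since $\ell\geq3$, we get $r=s=0$, and $\cS$ is finite. The last assertion follows from Lemma \ref{embed}.
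\end{proof}

\section{The construction of $f$ and $g$}\label{s4}

In this section $\ell\geq2$, and \emph{we assume that $Y_N\neq0$ and $Y_{N+1}=0$ for some $N\geq1$.}

Let $U$ be Lusztig's quantized enveloping algebra of $\mathfrak{gl}_N$ at $q^{1/2}$, with divided powers. Let $W$ be its natural module and $\det$ the module of dimension one and weight $(1^N)$. The Drinfeld--Jimbo symmetry makes $W^{\ot n}$ an $\HH_n$-module, and $y_NW^{\ot N}\cong\det$. We recall the following facts, for which see \cite{DPS,Har} and \cite[Chapters 3, 4]{D}.
\begin{itemize}
\item[(T1)] The map $\HH_n\to B_n:=\End_U(W^{\ot n})$ is onto. It is injective for $n\leq N$, and its kernel is generated by $y_{N+1}$ for $n>N$. This kernel is the cell ideal of the Murphy basis belonging to the partitions with more than $N$ rows.
\item[(T2)] Summands of mixed tensor powers of $W$ are tilting modules. The indecomposable tilting modules $T(\lambda)$ are labelled by their highest weights $\lambda_1\geq\dots\geq\lambda_N$ in $\mathbb Z^N$. We have $T(\lambda)\ot\det\cong T(\lambda+(1^N))$ and $T(\lambda)^*\cong T(-\lambda_N,\dots,-\lambda_1)$. The summands of $W^{\ot n}$ are the $T(\lambda)$ with $\lambda$ an $\ell$-regular partition of $n$.
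\item[(T3)] The dual twisted by the Chevalley involution is an anti-equivalence $\tau$ with $\tau T(\lambda)\cong T(\lambda)$ and natural isomorphisms $\tau(X\ot Y)\cong\tau X\ot\tau Y$.
\end{itemize}

By Lemma \ref{kappa}, $R$ and the Drinfeld--Jimbo symmetry have the same $\kappa$. So the same category $\OS$ also has a monoidal functor $\Psi$ to $U$-modules, with $\Psi(\uparrow)=W$. Every non-zero Hom space of $\OS$ is identified with some $\HH_n$. Therefore (T1) and $Y_{N+1}=0$ show that $\Psi$ is full and that $\ker\Psi\subset\ker F$.

Let $\cT$ be the full subcategory of $U$-modules consisting of direct sums of summands of mixed tensor powers of $W$. We conclude that $F$ induces a monoidal functor on $\cT$, again written $F$, and that $\cA=\cT/\ker F$.

Put $c=N(N-1)+1$.

\begin{lem}\label{nil}
$(\rad B_n)^c=0$ for all $n$.
\end{lem}
\begin{proof}
By \cite[Section 5]{HM}, $\HH_n$ is a graded cellular algebra, with the same cell ideals as for the Murphy basis. By \cite[Section 5]{BK}, its graded decomposition numbers are the canonical basis coefficients $d_{\lambda\mu}(v)$ of \cite{LT}, with $\mu$ an $\ell$-regular partition. They satisfy $d_{\mu\mu}=1$, and $d_{\lambda\mu}\in v\mathbb N[v]$ for $\lambda\neq\mu$.

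By (T1), $B_n$ is graded cellular too. Its graded Cartan numbers are $\sum_\lambda d_{\lambda\mu}d_{\lambda\nu}$, summed over the $\lambda$ with at most $N$ rows \cite[Section 2]{HM}. So the basic algebra of $B_n$ is non-negatively graded and is semisimple in degree zero. It remains to prove that
\begin{equation}\label{deg}
\deg d_{\lambda\mu}\leq\tbinom N2\qquad\text{if $\lambda$ has at most $N$ rows.}
\end{equation}

We recall the definitions of \cite{LT}. The Fock space has a basis $|\nu\rangle=u_{i_1}\wedge u_{i_2}\wedge\cdots$, where $i_j=\nu_j-j+1$. For $a<b$, put $\eta(a,b)=0$ if $a\equiv b\pmod\ell$, and $\eta(a,b)=1$ otherwise. Then
\[
u_a\wedge u_b=-v^{-\eta(a,b)}u_b\wedge u_a+\cdots,
\]
where the dots stand for a $\mathbb Z[v^{-1}]$-combination of wedges $u_{b'}\wedge u_{a'}$ with $a<a'<b'<b$. The bar involution is given, for large $k$, by
\begin{equation}\label{bar}
\overline{|\nu\rangle}=(-1)^{\binom k2}v^{\alpha_k}\,u_{i_k}\wedge\dots\wedge u_{i_1}\wedge u_{i_{k+1}}\wedge\cdots,\qquad
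\alpha_k=\sum_{j<j'\leq k}\eta(i_{j'},i_j).
\end{equation}
The coefficient $a_{\lambda\nu}(v)$ of $|\lambda\rangle$ in $\overline{|\nu\rangle}$ vanishes unless $\nu$ dominates $\lambda$. The vectors $\sum_\lambda d_{\lambda\mu}|\lambda\rangle$ are bar invariant.

Let $\lambda$ have at most $N$ rows and let $\nu$ dominate $\lambda$. For $k>N$, both $|\lambda\rangle$ and $|\nu\rangle$ have $k$-th index $1-k$. In \eqref{bar}, move $u_{i_k}=u_{1-k}$ to the right past $k-1$ factors. The terms indicated by dots lose the index $1-k$ and cannot regain it, so they do not contribute to $a_{\lambda\nu}$. The remaining term is \eqref{bar} with $k-1$ in place of $k$.

We may thus compute $a_{\lambda\nu}$ with $k=N$. Straightening produces no positive powers of $v$, so $\deg a_{\lambda\nu}\leq\alpha_N\leq\binom N2$. Bar invariance gives
\[
d_{\lambda\mu}(v)=\sum_\nu a_{\lambda\nu}(v)\,d_{\nu\mu}(v^{-1}),
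\]
and \eqref{deg} follows.
\end{proof}

Call a tilting module \emph{regular} if it is a sum of modules $T(\lambda)$ in which no $\ell$ of the entries $\lambda_1,\dots,\lambda_N$ are equal. Let $\cR\subset\cT$ be the full subcategory of regular modules.

\begin{lem}\label{ideal}
\begin{itemize}
\item[(i)] If $Z\in\cR$ and $X\in\cT$, then $Z\ot X$ and $X\ot Z$ lie in $\cR$.
\item[(ii)] A composite of $c$ radical morphisms of $\cR$ is zero.
\item[(iii)] $F(Z)\neq0$ for some $Z\in\cR$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Regularity is preserved by duals and by tensoring with $\det^{\pm1}$. As $\cT$ is braided, it is enough to show that $T(\lambda)\ot W$ is regular when $T(\lambda)$ is regular and $\lambda_N\geq1$. In this case $T(\lambda)$ is a summand of some $W^{\ot n}$. It also equals $T(\lambda-(1^N))\ot\det$, so all its weights have positive entries. Hence every summand $T(\mu)$ of $T(\lambda)\ot W$ is a summand of $W^{\ot n+1}$ with $\mu_N\geq1$. By (T2) it is regular.

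(ii) Consider a chain of $c$ non-isomorphisms between regular modules $T(\lambda)$. The composite is zero unless $\sum_i\lambda_i$ is constant along the chain. After tensoring with a large power of $\det$, all the modules are then summands of one $W^{\ot n}$, and the maps lie in $\rad B_n$. Now apply Lemma \ref{nil}.

(iii) Take $n=cN$. In $B_n$ the element $y_N^{\ot c}$ is a product of $c$ conjugates of $y_N$, and $F(y_N^{\ot c})=Y_N^{\ot c}\neq0$. By Lemma \ref{nil}, $y_N$ does not lie in $\rad B_n+\ker F$. So the ideal $B_ny_NB_n$ contains a primitive idempotent $e$ with $F(e)\neq0$.

The module $eW^{\ot n}=T(\lambda)$ has $\lambda$ an $\ell$-regular partition. Since $y_N$ factors through $\det\ot W^{\ot n-N}$, the module $T(\lambda)$ is also a summand of $\det\ot W^{\ot n-N}$. Hence $\lambda_N\geq1$, and $T(\lambda)$ is regular.
\end{proof}

\begin{lem}\label{kernel}
A morphism $u$ of $\cT$ has $F(u)\neq0$ if and only if there are $Z\in\cR$ and an indecomposable $Q$ with $F(Q)\neq0$ such that $\id_Q$ factors through $\id_Z\ot u$. Consequently $\tau$ preserves $\ker F$.
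\end{lem}
\begin{proof}
The condition is clearly sufficient. Suppose that it fails, and let $Z\in\cR$. Then each component of $\id_Z\ot u$ between indecomposables is either radical or an isomorphism between modules killed by $F$. So $\id_Z\ot u$ is congruent modulo $\ker F$ to a radical morphism of $\cR$. By the braiding, the same holds for $\id_Z\ot u\ot\id_X$ with $X\in\cT$.

Now $\id_Z\ot u^{\ot c}$ is a composite of $c$ morphisms of this form. It is therefore killed by $F$, by Lemma \ref{ideal}(ii). Choosing $Z$ with $F(Z)\neq0$, we get $F(u)=0$. Finally, the condition in the lemma is invariant under $\tau$, by (T3).
\end{proof}

\begin{pro}\label{exist}
If $Y_n=0$ for some $n$, then there are $P,f,g$ as in Lemma \ref{red}.
\end{pro}
\begin{proof}
We work in $\cA$, whose radical is the image of the radical of $\cT$. Take $Z\in\cR$ with $F(Z)\neq0$. The coevaluation $\coev_Z:\one\to Z\ot Z^*$ is non-zero. So there is a non-zero $f:\one\to P$ with $P\in\cR$ indecomposable. Replace $f$ by $uf$ as long as there is a radical $u$, with indecomposable target in $\cR$, such that $uf\neq0$. By Lemma \ref{ideal}(ii) this process stops. Then $uf=0$ for every radical $u$ with target in $\cR$.

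Let $u:P\to X$ be radical, with $X$ arbitrary. The morphism $(\id_X\ot\coev_Z)u$ is radical and has its target in $\cR$, so it kills $f$. As $\id_X\ot\coev_Z$ is injective, $uf=0$.

By Lemma \ref{kernel}, $\tau$ induces an anti-equivalence of $\cA$, and $\tau P\cong P$. Thus $g=\tau f$ satisfies the second half of \eqref{socle}.
\end{proof}

\section{The case $q=-1$}\label{s5}

For $q=-1$ we have $y_n=\sum_wT_w$, and Proposition \ref{vanish} fails. For any $q\neq0$, consider the following operator, where $d=2$ and tensor signs are omitted:
\begin{equation}\label{ex}
\begin{aligned}
R(x_1x_1)&=q\,x_1x_1, & R(x_1x_2)&=q\,x_2x_1,\\
R(x_2x_2)&=x_1x_1-x_2x_2,\quad & R(x_2x_1)&=x_1x_2+(q-1)x_2x_1 .
\end{aligned}
\end{equation}
It is a solution of the Yang--Baxter equation from Hietarinta's list \cite{Hi}. The Nichols algebras of operators in that list are studied in \cite{AG}. The Hecke equation holds on each of the two invariant planes. In terms of matrix units,
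\[
R=E_{11}\ot qE_{11}+E_{21}\ot qE_{12}+E_{12}\ot(E_{21}+E_{12})+E_{22}\ot((q-1)E_{11}-E_{22}).
\]
The four second factors are linearly independent, which means that $R$ is closed.

\begin{lem}\label{example}
For $q=-1$ the symmetry \eqref{ex} has $Y_n\neq0$ for all $n$. For generic $q$, all constituents of $V^{\ot n}$ are Specht modules of hook shape.
\end{lem}
\begin{proof}
Let $\Sigma_n=\sum_wR_w$, so that $\Sigma_nR_i=q\Sigma_n$. By the formula for $R(x_2x_2)$, replacing a factor $x_2x_2$ by $x_1x_1$ multiplies the value of $\Sigma_n$ by $1+q$. Hence, identically in $q$,
\[
(1+q)^k\,\Sigma_{2k}\,x_2^{\ot2k}=\Sigma_{2k}\,x_1^{\ot2k}=[2k]_q!\,x_1^{\ot2k}.
\]
Dividing by $(1+q)^k$ and setting $q=-1$ gives $Y_{2k}\,x_2^{\ot2k}=k!\,x_1^{\ot2k}\neq0$.

For the second claim, filter $V^{\ot n}$ by the number $j$ of factors $x_2$. The $j$-th quotient is generated by $x_1^{\ot n-j}\ot x_2^{\ot j}$. So it is a quotient of the module induced from the product of the trivial module of $\HH_{n-j}$ and the sign module of $\HH_j$. By Pieri's rule, only hooks occur.
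\end{proof}

Let $\theta\in\HH_n$ be the full twist $T_{w_0}^2$, where $w_0$ is the longest permutation. It is central. It acts on $S^\lambda$ by $q^{\binom n2+\mathrm{ct}(\lambda)}$, where $\mathrm{ct}(\lambda)$ is the sum of the contents of $\lambda$.

\begin{lem}\label{twist}
Let $q=-1$ and $n=2k+1$, and let $e$ be as in Lemma \ref{embed}. Then $(\theta^2-1)^ke$ is a non-zero multiple of $y_n$ in $\HH_n$.
\end{lem}
\begin{proof}
Let $\widetilde\HH$ be the Hecke algebra over $\CC[[\epsilon]]$ with parameter $\tilde q=-1+\epsilon$, and lift $e$ to an idempotent $\tilde e$. It acts as $1$ on the trivial module. Let $\widetilde V$ be the free module of rank two with the operator \eqref{ex} at $\tilde q$. By Lemmas \ref{embed} and \ref{example}, there is a map $\widetilde\HH\tilde e\to\widetilde V^{\ot n}$ which is injective modulo $\epsilon$, and hence injective. So over $\CC((\epsilon))$ the idempotent $\tilde e$ kills all Specht modules other than the hooks $(n-j,1^j)$.

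On the $j$-th hook, $\theta$ acts by $\theta_j=\tilde q^{\,n(n-1-j)}$. Put $p(X)=\prod_{j=1}^{2k}(X-\theta_j)$. Comparing the actions on all Specht modules, we find
\[
p(\theta)\,\tilde e=\frac{p(\theta_0)}{[n]_{\tilde q}!}\sum_wT_w .
\]
For $j\geq1$, the difference $\theta_0-\theta_j$ has valuation $1$ if $j$ is even and $0$ if $j$ is odd. So $p(\theta_0)$ and $[n]_{\tilde q}!$ both have valuation $k$, and their ratio is a unit. Modulo $\epsilon$ we have $p(X)=(X^2-1)^k$.
\end{proof}

\begin{pro}\label{minus}
For $q=-1$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $H_R$ has a non-zero integral;
\item[(ii)] $Y_n=0$ for some $n$;
\item[(iii)] $Y_{d+1}=0$.
\end{itemize}
\end{pro}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{exist} and Lemma \ref{red}.

Assume (i). By a theorem of Andruskiewitsch, Cuadra and Etingof \cite{ACE}, a Hopf algebra with a non-zero integral has a finite coradical filtration. So there is a number $k$ such that every $H_R$-comodule has a filtration of length $k$ with semisimple quotients.

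The ribbon twist of $\cA$ commutes with all morphisms, so it is a linear form on $H_R$. It consists of morphisms of $\cA$, so this form is central in $H_R^*$. It therefore acts by a scalar on each simple comodule, and its Jordan blocks on any comodule have size at most $k$. On $V^{\ot n}$ the ribbon twist is a non-zero multiple of $\theta$, whose eigenvalues are $\pm1$. Thus $(\theta^2-1)^k=0$ on $V^{\ot n}$ for all $n$. Lemma \ref{twist} gives $Y_{2k+1}=0$, which is (ii).

Assume (ii), and keep the notation of Section \ref{s4}. We show that $N\leq d$. Take $Q=T(\lambda)\in\cR$ with $F(Q)\neq0$. Since $\ell=2$, the entries of $\lambda$ are distinct. So $\lambda-\rho$ is dominant, where $\rho=(N-1,\dots,1,0)$, and $Q$ is a summand of $T(\rho)\ot T(\lambda-\rho)$. The Steinberg module $T(\rho)$ is injective \cite{A}, and hence so is $Q$.

For a non-zero $u:\one\to X$ in $\cT$, the monomorphism $\id_Q\ot u$ therefore splits, and $F(u)\neq0$. By duality $F$ is faithful, so $\dim B_n\leq d^{2n}$.

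Let $m_\lambda$ be the dimension of the irreducible $GL_N(\CC)$-module with highest weight $\lambda$. Summing over the partitions of $n$ with at most $N$ rows, we have
\[
\sum m_\lambda\dim S^\lambda=N^n,\qquad\sum(\dim S^\lambda)^2=\dim B_n,\qquad\sum m_\lambda^2=\tbinom{n+N^2-1}{n}.
\]
The Cauchy--Schwarz inequality gives $N^{2n}\leq d^{2n}\binom{n+N^2-1}{n}$ for all $n$. Hence $N\leq d$.
\end{proof}

Collecting the results of Sections \ref{s2}--\ref{s5}, we obtain the main theorem.

\begin{thm}\label{main}
Let $R$ be a Hecke symmetry with any parameter $q\neq0$ on a (super) vector space of dimension $d$ over a field of characteristic zero. Then $H_R$ has a non-zero integral if and only if
\[
q\neq-1\qquad\text{or}\qquad\sum_{w\in\Ss_{d+1}}R_w=0 .
\]
If $q\neq1$ is a root of unity, the integral is two-sided whenever it exists. For every $d\geq2$ there is a Hecke symmetry with $q=-1$ for which $H_R$ has no non-zero integral.
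\end{thm}
\begin{proof}
If $q=1$ or $q$ is not a root of unity, the integral exists by Hai's theorem \cite{H1,H2}, as stated in \cite[Section 2]{H3}. If $q$ has finite order $\ell\geq3$, apply Propositions \ref{vanish} and \ref{exist} and Lemma \ref{red}. The case $q=-1$ is Proposition \ref{minus}. In the last two cases the integral is \eqref{phi}, which is two-sided.

By Lemma \ref{example}, the symmetry \eqref{ex} has no integral at $q=-1$. For $d>2$, take its Hecke sum \cite{G} with the Drinfeld--Jimbo symmetry of dimension $d-2$. This is a closed Hecke symmetry which restricts to \eqref{ex} on a subspace, so again $Y_n\neq0$ for all $n$.
\end{proof}

\section{A formula for the integral}\label{s6}

We return to the standing assumptions of Section \ref{s1}, and suppose that $H_R$ has a non-zero integral. By the above, it is then given by \eqref{phi}. For multi-indices put
\[
Z_I^J=z_{i_1}^{j_1}\cdots z_{i_n}^{j_n},\qquad T^{L'}_{K'}=t^{l_{n'}}_{k_{n'}}\cdots t^{l_1}_{k_1}.
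\]
The products $Z_I^JT^{L'}_{K'}$ span $H_R$, since $V^*\ot V\cong V\ot V^*$. We set $h=0$ on $\Hb_0$.

\begin{thm}\label{formula}
There is a largest $m\geq0$ such that $h$ vanishes on some non-zero ideal of $\Hb_m$, and among these ideals there is a smallest one, $\cM_m$. It admits a bimodule isomorphism $A\mapsto A_D$ onto $\End(D)$, where $D$ is a simple $\Hb_m$-module.

For $n\geq m$, let $\cM_n$ be the ideal of $\Hb_n$ generated by $\cM_m$. Then
\[
\langle B,uAu'\rangle=\tr\bigl(h^{n-m}(u'Bu)_D\,A_D\bigr),\qquad B\in\cM_n,\ A\in\cM_m,\ u,u'\in\Hb_n,
\]
defines a non-degenerate bilinear form on $\cM_n$. Let $(A_j)$ and $(B_j)$ be bases of $\cM_n$ with $\langle B_i,A_j\rangle=\delta_{ij}$. Then an integral is given by
\begin{equation}\label{new}
\int Z_I^JT_{K'}^{L'}=\sum_j(C^{\ot n}B_j)^L_I\,(A_j)^J_K\qquad\text{if }n=n'\geq m,
\end{equation}
and by zero on all other monomials $Z_I^JT_{K'}^{L'}$.
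\end{thm}
\begin{proof}
Let $X_n=V^{\ot n}\ot(V^*)^{\ot n}$, and let $\coev_n$ and $\ev'_n$ be the nested cups and caps. We identify $\Hb_n$ with $\Hom(\one,X_n)$ by $A\mapsto(A\ot\id)\coev_n$, and with $\Hom(X_n,\one)$ by $B\mapsto\ev'_n(B\ot\id)$.

By the basis theorem for $\OS$, the morphisms between the objects $X_n$ are generated by the maps $u\ot u'^*$, with $u,u'\in\Hb_n$, and by a cup or a cap in the middle. These send $A$ to $uAu'$, $A\ot\id$ and $h(A)$ respectively. By precomposition they send $B$ to $u'Bu$, $h(B)$ and $B\ot\id$.

Call a sequence of ideals $\cN_n\subset\Hb_n$ a \emph{tower} if $\cN_n\subset\cN_{n+1}$ and $h(\cN_{n+1})\subset\cN_n$. Then towers correspond to subfunctors of $\Hom(\one,-)$, and equally to subfunctors of $\Hom(-,\one)$. They also correspond to tensor ideals, by \cite{C}.

By \eqref{socle}, $\alpha f\neq0$ exactly when $\alpha$ is a split monomorphism. So the subfunctor $\Hom(P,-)f$ is simple. It lies in every non-zero subfunctor: for any non-zero $a:\one\to X$, the non-zero morphism $a\ot f$ factors through both $a$ and $f$. Hence it gives the least non-zero tower, which we denote by $(\cM_n)$. By the dual argument, $g\Hom(-,P)$ gives the same tower.

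The rule $\langle g\beta,\alpha f\rangle=\chi(\beta\alpha)$ defines a non-degenerate pairing, for which $g\pi_j$ and $\iota_jf$ are dual bases. Written in coordinates, \eqref{phi} is now \eqref{new}. For $n\neq n'$ the integral vanishes, because there are no non-zero morphisms from $\one$ to $V^{\ot n}\ot(V^*)^{\ot n'}$. The pairing satisfies $\langle bw,a\rangle=\langle b,wa\rangle$ for every morphism $w$. Thus
\begin{equation}\label{inv}
\langle B,uAu'\rangle=\langle u'Bu,A\rangle,\qquad\langle B,A\ot\id\rangle=\langle h(B),A\rangle .
\end{equation}

It remains to describe the tower. Let $m$ be the first index with $\cM_m\neq0$, so that $h(\cM_m)=0$. Let $\cN_k\subset\Hb_k$ be any non-zero ideal killed by $h$. Put $\cN_n=\Hb_n\cN_k\Hb_n$ for $n>k$, and $\cN_n=0$ for $n<k$. We have $\Hb_{n+1}=\Hb_n+\Hb_nR_n\Hb_n$. For $a\in\Hb_n$ an isotopy gives $h(R_naR_n^{-1})=h(a)$, so that
\[
h(a\ot\id)=\kappa a,\qquad h(aR_n)=h(R_na)=a,\qquad h(R_naR_n)=q\,h(a)+(q-1)a .
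\]
By induction on $n$ it follows that $(\cN_n)$ is a tower, and it therefore contains $(\cM_n)$. Hence $k\leq m$, and $\cN_m\supset\cM_m$ if $k=m$.

This proves the stated characterization of $m$ and $\cM_m$. It also shows that $\cM_m$ generates every $\cM_n$ and is a simple bimodule. Write $\cM_m\cong D\ot D'^*$ with $D$ and $D'$ simple. By \eqref{inv} this bimodule is self-dual, so $D'\cong D$, and the pairing on $\cM_m$ is a multiple of the trace form. Rescale $g$ so that it equals the trace form. Then \eqref{inv} gives the stated formula on $\cM_n$.
\end{proof}

In \eqref{hai} the role of $D$ is played by the Specht module of the rectangle $(s^r)$.

\medskip
\noindent{\bf Example.}
Let $R$ be the Drinfeld--Jimbo symmetry of dimension $N$, so that $\cA=\cT$. The injective hull of the trivial $U$-module is known to be $T(\nu)$, where $\nu=(\ell-1)(N-1,N-3,\dots,1-N)$. Let $\lambda$ be the partition formed by the positive entries of $\nu$. Then $T(\nu)$ is a summand of $T(\lambda)\ot T(\lambda)^*$, and hence of $X_{|\lambda|}$. It is not a summand of $X_n$ for $n<|\lambda|$, because $\nu$ is then not a weight of $X_n$.

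The inclusion of $\one$ in $T(\nu)$ factors through every non-zero morphism out of $\one$, so $P=T(\nu)$. Therefore
\[
m=(\ell-1)\lfloor N^2/4\rfloor,\qquad D=D^\lambda .
\]
For $N=2$, the ideal $\cM_m$ is spanned by the symmetrizer in degree $\ell-1$.

\end{document}
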